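\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}
\title[Convex classes of L\'evy processes]{Minimax estimation over convex classes of L\'evy processes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A L\'evy process is observed at $n$ instants with fixed sampling interval. Under mild conditions on the process, we determine the minimax risk for every bounded linear functional of the characteristic triple over every convex class of triples. Up to a power of $\ln n$ in the sample size, it is given by the Hellinger modulus of continuity. The theorem of Donoho and Liu therefore holds in this model, although the laws of the observations do not form a convex set. For logarithmic rates, the result includes the exact constant. We also characterize the rates that can be reached adaptively over a collection of convex classes. As an application, we show that the usual deconvolution rates are not optimal when the jumps have a known sign: with a Brownian component, the optimal error for a L\'evy density of smoothness $s$ is $(\ln n)^{-3s/4}$ instead of $(\ln n)^{-s/2}$.
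\end{abstract}
\maketitle

\noindent {\bf {\sc Keywords.}} Adaptive estimation; Deconvolution; Hellinger modulus; L\'evy process; Minimax risk.

\section{Introduction}
L\'evy processes are the basic models for jumps in finance, insurance and queueing. They are specified by a characteristic triple $\theta$, made of a drift, a Gaussian covariance and a L\'evy measure $\nu$ (see Sato (1999)). When the process is recorded with a fixed sampling interval $\Delta$, the jumps are not seen. The triple must be recovered from the law $P_\theta$ of the increments, which depends on it in a nonlinear way.

Most of the nonparametric theory rests on Fourier inversion. Comte and Genon-Catalot (2010) estimate $g(x)=x\nu(x)$ for pure jump processes. They obtain a quadratic risk of order $n^{-2a/(2a+2\beta\Delta+1)}$ when $g$ has smoothness $a$ and the characteristic function decays like $|u|^{-\beta\Delta}$. They compare the problem with deconvolution under an unknown error law, and observe that little is known about its rates. Neumann and Reiss (2009) and Kappus and Reiss (2010) find optimal rates in weak norms, and Gugushvili (2012) does so for pointwise estimation in presence of a Brownian component. Kappus (2014) estimates linear functionals adaptively, without knowing the decay of the characteristic function. Nickl and Reiss (2012) and Trabs (2015) study functionals that can be estimated at the parametric rate. Coca (2018) and Duval and Kappus (2018) treat compound Poisson processes. These rates are obtained class by class, mostly from conditions of smoothness and decay, by analysing a particular estimator. They do not tell what the best rate is under other prior information, such as constraints of sign, support or shape.

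For convex models, such questions have a general answer. Two convex sets of laws at Hellinger distance $\epsilon$ can be separated with about $\epsilon^{-2}$ observations (Birg\'e (1983), Le Cam (1986)). Donoho and Liu (1991) deduce that the minimax rate for a linear functional is its Hellinger modulus of continuity; see also Juditsky and Nemirovski (2009) and Polyanskiy and Wu (2019). This theory does not apply to L\'evy processes, because averaging triples produces a convolution of laws and not a mixture. Separated convex sets of triples may even give sets of laws whose convex hulls meet: ${\mathcal N}(0,2)$ is a mixture of the laws ${\mathcal N}(b,1)$. Covering the model by small Hellinger balls does not help, since its entropy may grow like a large power of the inverse radius.

In this paper, we prove that the conclusion of Donoho and Liu holds nevertheless. Let $\Theta$ be any convex class of triples satisfying the mild conditions of Section 2, and let $T$ be a bounded affine functional on $\Theta$. With $h$ the Hellinger distance, set
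\begin{equation}\label{modulus}
\omega(\epsilon)=\sup\{|T(\theta)-T(\theta')|:\ \theta,\theta'\in\Theta,\ h(P_\theta,P_{\theta'})\le\epsilon\}.
\end{equation}
We show that the minimax quadratic risk $R_n$ satisfies
\[
\frac{1-o(1)}2\,\omega\Big(\frac1{\sqrt n\ln n}\Big)\ \le\ R_n^{1/2}\ \le\ \frac12\,\omega\Big(\frac{C\ln^\kappa n}{\sqrt n}\Big)+\frac Cn .
\]
Finding the optimal rate is thus reduced, for all these problems at once, to a deterministic stability question on the L\'evy--Khintchine formula. The result covers compound Poisson, gamma-type and stable-type processes and jump diffusions, in any dimension. It implies that, in the pure jump model, not knowing the error law costs at most logarithms on any convex class. It also yields rates that are faster than those suggested by the deconvolution analogy.

The proof shows that, for any prior on a convex class, the Bayes predictive law of the next increment is typically close to the infinitely divisible law of some member of the class. We reveal a polylogarithmic amount of information on $\theta$, until the posterior has no further structure that could be revealed cheaply. This step is inspired by the pinning arguments of Montanari (2008) and Raghavendra and Tan (2012) and by the decompositions of Eldan (2018). Such arguments give an approximation error that is a negative power of the amount revealed, whereas we need an error of order $1/n$. The main new ingredient is an identity based on the Bernoulli numbers, which bounds the error by the information that one more observation carries about a few jumps. That information is then summed by the chain rule, as in Yang and Barron (1999).

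Section 2 states the assumptions and Section 3 checks them on examples. Section 4 contains the results: a selection theorem for convex classes (Theorem \ref{main}), the minimax risk of linear functionals (Theorem \ref{linear}), the rates for one-sided jumps (Theorem \ref{onesided}) and adaptation (Theorem \ref{adapt}). The longer proofs are in Section 5. The Appendix recalls three classical tools.

\section{Framework and assumptions.}
Let $(L_t)$ be a L\'evy process in $\R^d$ with triple $\theta=(b,\Sigma,\nu)$. We observe the increments $Z_k=L_{k\Delta}-L_{(k-1)\Delta}$, $k=1,\dots,n$, where $n\ge3$ and $\Delta>0$ is fixed. They are independent, with law $P_\theta$ and characteristic function $\psi_\theta=\exp(\Delta\Psi_\theta)$, where
\[
\Psi_\theta(u)=ib\cdot u-\tfrac12\,u\cdot\Sigma u+\int(e^{iu\cdot x}-1-iu\cdot x\,\1_{|x|\le1})\,\nu(dx).
\]
Triples form a convex cone, on which $\Psi_\theta$ and $\ln|\psi_\theta|$ are linear. For $A\ge2$, let $\K(A)$ be the set of triples satisfying the following conditions.
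\begin{itemize}
\item[(H1)] $|b|+{\rm tr}\,\Sigma+\int\min(1,|x|^2)\,\nu(dx)\le A$, and $\nu(|x|>t)\le At^{-1/A}$ for $t\ge1$.
\item[(H2)] For all $u\ne0$, $\ \nu(|x|>1/|u|)\le A\ln^A\big((3+|u|)/|\psi_\theta(u)|\big)$.
\item[(H3)] $P_\theta(dx)=c_\theta\delta_0(dx)+p_\theta(x)dx$ with $c_\theta\ge0$, and $\int|p_\theta(x+y)-p_\theta(x)|dx\le A|y|^{1/A}$ for all $y$.
\end{itemize}
The constant $A$ may be arbitrarily large. Thus (H1) only asks for a moment of some positive order, and (H3) for some positive amount of regularity. Condition (H2) excludes processes that make very many small jumps while staying close to a lattice.

We shall use that (H1) implies
\begin{equation}\label{tail}
P_\theta(|x|>t)\le Ct^{-1/(2A)},\qquad t\ge1.
\end{equation}
Indeed, a jump larger than $\sqrt t$ occurs with probability at most $Ct^{-1/(2A)}$, and the increment without such jumps has second moment at most $Ct$.

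\section{Examples.}
In each example, (H1) is assumed and the conclusion is that the triple belongs to $\K(A')$, where $A'$ depends only on the constants involved. When $\nu$ has a density, we denote it by $\nu(x)$.

\subsection{Compound Poisson processes.}
Suppose there is no drift and no Gaussian part, that $\nu$ has bounded mass, and that $\int|\nu(x+y)-\nu(x)|dx\le C|y|^a$ for some $a>0$. Then (H2) is immediate. Condition (H3) holds because $p_\theta=e^{-\Delta\nu(\R^d)}\sum_{k\ge1}\Delta^k\nu^{*k}/k!$.

\subsection{Polynomial decay.}\label{poly}
This is the setting of Comte and Genon-Catalot (2010). Let $d=1$ and $\Psi_\theta(u)=\int(e^{iux}-1)\nu(x)dx$. Suppose that $g(x)=x\nu(x)$ is bounded in ${\mathbb L}^1$ and in a Sobolev space of order $a>0$, and that $|\psi_\theta(u)|\asymp(1+|u|)^{-\beta\Delta}$ with $\beta>0$. Gamma and bilateral gamma processes are of this type. Since
\begin{equation}\label{sinc}
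\frac1u\int_0^u(1-\cos vx)\,dv\ge1-\sin1\qquad\mbox{when }|ux|\ge1,
\end{equation}
we have $\nu(|x|>1/u)\le Cu^{-1}\int_0^u\ln(1/|\psi_\theta|)\le C\ln(3+u)$ for $u>0$, which gives (H2). Differentiating $\psi_\theta$ yields
\begin{equation}\label{stein}
xP_\theta(dx)=\Delta\,(g*P_\theta)(x)\,dx .
\end{equation}
Hence $xp_\theta$ is bounded in the same Sobolev space, and for $|y|\le r\le1$,
\[
\int_{2r\le|x|\le1/r}|p_\theta(x+y)-p_\theta(x)|dx\le Cr^{-5/2}|y|^{\min(a,1)}.
\]
Moreover, Esseen's inequality gives $P_\theta([-r,r])\le Cr\int_{|u|\le1/r}|\psi_\theta|\le Cr^{\min(\beta\Delta,1/2)}$. Using (\ref{tail}) and taking for $r$ a small power of $|y|$, we get (H3).

\subsection{Exponential decay.}\label{expo}
Suppose that $|\psi_\theta(u)|\le C\exp(-c|u|^\alpha)$ for some $\alpha>0$. This covers nondegenerate stable and tempered stable processes, and every process with $\Sigma\ge c\,{\rm Id}$, whatever its L\'evy measure. Then (H2) follows from $\nu(|x|>1/|u|)\le A(1+|u|^2)$. The density $p_\theta$ has a bounded gradient, and (H3) follows from (\ref{tail}).

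\subsection{Monotone L\'evy densities.}
Let $d=1$ and let $\nu(x)$ decrease with $|x|$ on each half-line, as for self-decomposable processes. Then $\nu(x)$ is a mixture of indicators of intervals ending at $0$, and (\ref{sinc}) gives $\ln(1/|\psi_\theta(u)|)\ge\Delta(1-\sin1)\,\nu(|x|>1/|u|)$. So (H2) holds. Condition (H3) holds if $\nu$ dominates the L\'evy measure of a fixed gamma process, since $P_\theta$ then has a gamma law as a convolution factor.

\section{Statistical strategy}

\subsection{Notations}
For a measure $P$, we write $Pf=\langle f,P\rangle=\int f\,dP$. We denote by $\|\cdot\|_1$ the total variation norm, by $\|\cdot\|$ the ${\mathbb L}^2$ norm and by $f^*(u)=\int e^{iu\cdot x}f(x)dx$ the Fourier transform. For probability measures, $\KL$ is the Kullback--Leibler divergence and
\[
h^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2,\qquad\chi(P,Q)=\int\frac{(dP-dQ)^2}{dP+dQ}.
\]
We set $h(\theta,\theta')=h(P_\theta,P_{\theta'})$, and $h(\Theta,\Theta')$ is the infimum of this distance over $\Theta\times\Theta'$. Entropy and mutual information are denoted by $H$ and $I$. We put $\kappa=A(d+9)$. Unless otherwise stated, the constants $C,c$ depend only on $A$, $d$ and $\Delta$. In particular, they depend neither on the classes nor on the functionals.

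\subsection{Selection among convex classes}
The following theorem is the core of the paper. It says that, up to logarithms, a convex class of triples can be handled as if it were a single point, however large it is.

\begin{thm}\label{main}
Let $\Theta_1,\dots,\Theta_J$ be nonempty convex subsets of $\K(A)$. There exist nonnegative statistics $\hat d_1,\dots,\hat d_J$ such that, for every sample,
\begin{equation}\label{triangle}
\hat d_j+\hat d_k\ge h(\Theta_j,\Theta_k),\qquad1\le j,k\le J,
\end{equation}
and such that, for every $j$,
\begin{equation}\label{small}
\sup_{\theta\in\Theta_j}\E_\theta(\hat d_j^{\,2})\le C\,\frac{\ln J+\ln^\kappa n}n .
\end{equation}
\end{thm}

For $J=2$, choosing the class with the smaller $\hat d_j$ gives a test with errors at most $C\ln^\kappa n/(nh^2(\Theta_1,\Theta_2))$. So two convex hypotheses on a L\'evy process are, up to logarithms, no harder to separate than their closest pair of elements.

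\subsection{Risk bound for linear functionals}
Let $T$ be a real affine functional on a convex class $\Theta$. Examples are the L\'evy density or one of its derivatives at a point, a tail $\nu(|x|>t)$, the drift, the volatility, or the limit $g(0+)$. We set
\[
R_n(\Theta)=\inf_{\hat T}\sup_{\theta\in\Theta}\E_\theta|\hat T-T(\theta)|^2 .
\]

\begin{thm}\label{linear}
Let $\Theta\subset\K(A)$ be convex, let $|T|\le B$ on $\Theta$, and let $\omega$ be given by {\rm(\ref{modulus})}. Then
\[
\sup_{\epsilon>0}\frac{1-\sqrt n\,\epsilon}2\,\omega(\epsilon)\ \le\ R_n(\Theta)^{1/2}\ \le\ \frac12\,\omega\Big(\frac{C\ln^\kappa n}{\sqrt n}\Big)+\frac{5B}n .
\]
\end{thm}

\noindent{\bf Proof.} The lower bound is Le Cam's two-point bound. If $h(\theta,\theta')\le\epsilon$, the two laws of the sample satisfy $\frac12\|P_\theta^{\otimes n}-P_{\theta'}^{\otimes n}\|_1\le\sqrt n\epsilon$. Hence
\[
\E_\theta|\hat T-T(\theta)|+\E_{\theta'}|\hat T-T(\theta')|\ge(1-\sqrt n\epsilon)\,|T(\theta)-T(\theta')|.
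\]

For the upper bound, we may take $B=1$. We may also take $n$ large, since otherwise the argument of $\omega$ exceeds $\sqrt2$ for large $C$, and the midpoint of the range of $T$ is a suitable estimator. Let the $\Theta_j$ be the nonempty sets among $\{\theta\in\Theta:(j-1)/n\le T(\theta)\le j/n\}$, $|j|\le n$. Split the sample into $N$ blocks of size $\lfloor n/N\rfloor$, where $N$ is the smallest odd integer above $16\ln n$. Apply Theorem \ref{main} to each block, and let $\tilde d_j$ be the median of the $N$ values of $\hat d_j$. The medians satisfy (\ref{triangle}), because two majorities have a block in common.

Put $\epsilon_n=C\ln^\kappa n/\sqrt n$ with $C$ large, and accept $j$ if $\tilde d_j<\epsilon_n/2$. If $\theta\in\Theta_j$, the Markov inequality shows that each block gives $\hat d_j<\epsilon_n/2$ with probability at least $3/4$. By the Hoeffding inequality, $j$ is accepted with probability at least $1-e^{-N/8}\ge1-n^{-2}$. If $j$ and $k$ are both accepted, then $h(\Theta_j,\Theta_k)<\epsilon_n$, so $|j-k|/n\le\omega(\epsilon_n)+1/n$. Let $\hat T$ be the midpoint of the smallest and largest accepted values of $j/n$, and $\hat T=0$ if there is none. Its error is at most $\omega(\epsilon_n)/2+2/n$ outside an event of probability $n^{-2}$, and at most $2$ in all cases. $\Box$

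\subsection{Discussion about the rates}
By Theorem \ref{linear}, $T$ can be estimated consistently, uniformly on $\Theta$, if and only if $\omega(0+)=0$. If $\omega(\epsilon)\asymp\epsilon^r$ with $0<r\le2$, then $R_n(\Theta)$ is of order $n^{-r}$ up to logarithms. If $\omega(\epsilon)\sim c(\ln1/\epsilon)^{-r}$, nothing is lost, and $R_n(\Theta)^{1/2}\sim\frac12\omega(n^{-1/2})$. We now evaluate the modulus in two situations.

\medskip\noindent$\bullet$ Consider pure jump processes on $\R$, with $\Psi_\theta(u)=\int(e^{iux}-1)\nu(x)dx$ and $g_\theta(x)=x\nu(x)$ integrable.

\begin{prop}\label{deconv}
If $\|g\|+\sup_x|xg(x)|\le A$ for $g=g_\theta$ and $g=g_{\theta'}$, then
\[
\|\psi_\theta\,(g_\theta^*-g_{\theta'}^*)\|\le C\,h(\theta,\theta').
\]
\end{prop}

\noindent{\bf Proof.} By (\ref{stein}), $P_\theta$ has a density $p_\theta$ outside $0$, and $x^2p_\theta=\Delta(xg_\theta)*P_\theta+\Delta^2g_\theta*g_\theta*P_\theta$ is bounded by $C$. The same holds for $\theta'$, so $\|x(p_\theta-p_{\theta'})\|\le Ch(\theta,\theta')$. By (\ref{stein}) again,
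\[
\Delta\psi_\theta(g^*_\theta-g^*_{\theta'})=(xp_\theta-xp_{\theta'})^*-\Delta g^*_{\theta'}(\psi_\theta-\psi_{\theta'}).
\]
We conclude with the Parseval formula and $|\psi_\theta-\psi_{\theta'}|\le2h(\theta,\theta')$. $\Box$

\medskip
Let $\Theta\subset\K(A)$ be any convex class of such processes, on which $|\psi_\theta|\ge\varphi$ for some function $\varphi\ge0$. Then
\[
\omega(\epsilon)\le\sup\{|T(\theta)-T(\theta')|:\ \theta,\theta'\in\Theta,\ \|\varphi\,(g^*_\theta-g^*_{\theta'})\|\le C\epsilon\}.
\]
The right-hand side is the modulus that gives the minimax error when $\varphi g^*$ is observed in white noise with $\varphi$ {\em known} (Donoho (1994)). So, up to logarithms, the L\'evy problem is no harder than deconvolution with known error law, whatever the convex constraints on $g$ and whatever the function $\varphi$.

\medskip\noindent$\bullet$ The L\'evy problem can be strictly easier than the usual deconvolution rates suggest. Let $d=1$, $1<\alpha\le2$ and $s>0$. Let $\Theta^\pm$ be the class of triples satisfying (H1), such that
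\[
|u|^\alpha/A-A\le\ln(1/|\psi_\theta(u)|)\le A(1+|u|^\alpha)\qquad\mbox{for all }u,
\]
and such that $\nu$ has on $[1/2,3/2]$ a density with H\"older norm of order $s$ at most $A$. Let $\Theta^+$ be the subclass of processes without negative jumps. Both classes are convex, and they lie in some $\K(A')$ by Section \ref{expo}. We estimate $T(\theta)=\nu(1)$.

\begin{thm}\label{onesided}
If $A$ is large enough, depending on $\alpha$, $s$ and $\Delta$, then, as $n\to\infty$,
\[
R_n(\Theta^\pm)^{1/2}\asymp(\ln n)^{-s/\alpha},\qquad R_n(\Theta^+)^{1/2}\asymp(\ln n)^{-s(1+\alpha)/(2\alpha)} .
\]
\end{thm}

The first rate is the familiar one (see Gugushvili (2012) for $\alpha=2$) and is stated for comparison. It corresponds to cutting off the spectrum where $|\psi_\theta|$ reaches the noise level. The second rate is strictly faster. For a process with one-sided jumps and a Brownian component, as used in ruin theory, it is $(\ln n)^{-3s/4}$. The gain comes from analytic continuation, which Meister (2007) used to deconvolve compactly supported densities. Here the jumps are unbounded and may have heavy tails.

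\subsection{Study of the adaptive estimator}
Let $\Theta_1,\dots,\Theta_J$ be convex subsets of $\K(A)$, not necessarily nested. Let $T$ be an affine map defined on their convex hull, with values in a space with norm $|\cdot|$. Denote by $N(\delta)$ the number of closed balls of radius $\delta$ needed to cover $T(\bigcup_j\Theta_j)$. As Cai and Low (2005) do for Gaussian models, we use the moduli between classes
\[
\omega_{jk}(\epsilon)=\sup\{|T(\theta)-T(\theta')|:\ \theta\in\Theta_j,\ \theta'\in\Theta_k,\ h(\theta,\theta')\le\epsilon\},
\]
with $\sup\emptyset=0$. We say that the accuracies $(r_j)$ are {\em attainable} if a single estimator satisfies $\PP_\theta(|\hat T-T(\theta)|\le r_j)\ge9/10$ for all $j$ and all $\theta\in\Theta_j$.

\begin{thm}\label{adapt}
{\rm(i)} If $(r_j)$ is attainable, then $\omega_{jk}(1/(2\sqrt n))\le r_j+r_k$ for all $j,k$.

{\rm(ii)} Let $\delta>0$ and $\epsilon^2=C(\ln(JN(\delta))+\ln^\kappa n)/n$. If $\omega_{jk}(\epsilon)\le r_j+r_k$ for all $j,k$, then $(2r_j+3\delta)$ is attainable.
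\end{thm}

\noindent{\bf Proof.} (i) Let $\theta\in\Theta_j$ and $\theta'\in\Theta_k$ satisfy $h(\theta,\theta')\le1/(2\sqrt n)$. Under $\PP_\theta$, the events $\{|\hat T-T(\theta)|\le r_j\}$ and $\{|\hat T-T(\theta')|\le r_k\}$ have probabilities at least $9/10$ and $9/10-1/2$. So they intersect.

(ii) Let $(B_i)$ be the covering balls. Apply Theorem \ref{main} to the nonempty convex sets $\Theta_{j,i}=\Theta_j\cap T^{-1}(B_i)$, and accept $(j,i)$ if $\hat d_{j,i}<\epsilon/2$. Choose an accepted pair $(k,l)$ with the smallest $r_k$, and let $\hat T$ be the centre of $B_l$. If $\theta\in\Theta_{j,i}$, then $(j,i)$ is accepted with probability at least $9/10$. In that case $r_k\le r_j$, and there are $\theta'\in\Theta_{j,i}$ and $\theta''\in\Theta_{k,l}$ with $h(\theta',\theta'')<\epsilon$. Hence $|\hat T-T(\theta)|\le\delta+(r_j+r_k)+2\delta$. $\Box$

\medskip
For a bounded real functional and $J\le n$, we can take $\delta=1/n$. The two conditions then match up to logarithms, so that pairs of triples are the only obstruction to adaptation.

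For other losses, the logarithmic term is often negligible. Take the class of Section \ref{poly} with $xg$ bounded, and let $T(\theta)$ be the restriction of $g$ to $[-1,1]$, with the ${\mathbb L}^2$ norm. Then $\ln N(\delta)\le C\delta^{-1/a}$, and Proposition \ref{deconv} gives $\omega(\epsilon)\le C\epsilon^{a/(a+\beta\Delta)}$. Part (ii) returns the accuracy $n^{-a/(2a+2\beta\Delta+1)}$ of Comte and Genon-Catalot (2010), with no logarithmic loss.

\begin{rmk}
The estimators come from a minimax theorem, and we make no claim about computing them efficiently. The exponent $\kappa$ has not been optimized, and we do not know whether a logarithmic factor is needed in Theorem \ref{linear}. For general norms, the two parts of Theorem \ref{adapt} need not match.
\end{rmk}

\section{Proofs}
We take $\Delta=1$, since replacing $\theta$ by $\Delta\theta$ only changes the constants. For a signed measure $\eta$, we write $\exp(\eta)=\sum_k\eta^{*k}/k!$.

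\subsection{Proof of Theorem \ref{main}.}
We may assume that $n$ is large, since $\hat d_j=\sqrt2$ is suitable for bounded $n$. The proof uses three propositions. The first one replaces the L\'evy process by a compound Poisson variable of polylogarithmic intensity on a finite group, plus a known noise.

\begin{prop}\label{reduce}
For large $n$, there exist an integer $\Lambda$ with $\ln^2n\le\Lambda\le C\ln^An$, a finite abelian group $G$ with $\ln|G|\le\Lambda$, and Markov kernels $K_1$ from $\R^d$ to $G$ and $K_2$ from $G$ to $\R^d$, with the following property. The set $\K(A)$ is covered by at most $\exp(C\Lambda^{d+4})$ convex sets of triples, called cells. To each cell are attached a probability $R$ on $G$ and an affine map $\theta\mapsto\mu_\theta$ from the cell into the probabilities on $G$. With
\begin{equation}\label{Qmu}
Q_\mu=R*\exp(\Lambda(\mu-\delta_0)),
\end{equation}
every $\theta\in\K(A)$ in the cell satisfies
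\[
\|K_1P_\theta-Q_{\mu_\theta}\|_1+\|K_2Q_{\mu_\theta}-P_\theta\|_1\le n^{-4}.
\]
\end{prop}

In the next two propositions, $\ln|G|\le\Lambda$, the law $R$ is fixed, and $\mu$ is a {\em random} probability on $G$ taking finitely many values. We put $m=10^4\Lambda^2$ and $\bar\mu=\E\mu$. We say that the law of $\mu$ is {\em flat} if
\[
\KL\big(\E(\mu\,|\,E),\bar\mu\big)\le1/m\quad\mbox{for every }E\in\sigma(\mu)\mbox{ with }\PP(E)\ge e^{-3\Lambda^6}.
\]
Given $\mu$, let $S$ consist of $\Lambda^2$ blocks of $m$ independent draws from $\mu$, and let $Y$ be one of these draws. Note that $H(Y)\le\Lambda$ and $H(S)\le10^4\Lambda^5$.

\begin{prop}\label{flatten}
There is a function $V$ of $\mu$ such that the law of $\mu$ given each value of $V$ is flat, and $H(V)\le C\Lambda^8I(V;Y)$.
\end{prop}

\begin{prop}\label{key}
Suppose that the law of $\mu$ is flat and that $\Lambda$ exceeds a universal constant. Given $\mu$, let $X$ have law $Q_\mu$ and be independent of $S$. Then
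\[
\chi(\E Q_\mu,\,Q_{\bar\mu})\le I(X;S)+e^{-\Lambda/3}.
\]
\end{prop}

\noindent{\em Reduction to a Bayes problem.} Apply $K_1$ to each observation. Let ${\mathcal D}$ be the set of maps $x\mapsto(d_j(x))_{j\le J}$ from $G^n$ to $[0,\sqrt2]^J$ that satisfy (\ref{triangle}). It is a compact convex subset of a Euclidean space, and the risk $(K_1P_\theta)^{\otimes n}(d_j^2)$ is convex and continuous on it. It is enough to find an element of ${\mathcal D}$ satisfying (\ref{small}). Indeed, averaging over the randomization in $K_1$ preserves (\ref{triangle}) and does not increase the risk.

By Lemma \ref{minimax}, it suffices to bound the Bayes risk for an arbitrary finitely supported prior on the pairs $(j,\theta)$ with $\theta\in\Theta_j$. Assign to each such pair a cell ${\mathcal C}$ containing $\theta$. Put $V_0=(j,{\mathcal C})$ and $\mu=\mu_\theta$, so that $H(V_0)\le\ln J+C\Lambda^{d+4}$. By Proposition \ref{reduce}, we may assume that, given $(V_0,\theta)$, the observations $X_1,\dots,X_n$ are independent with law $Q_\mu$. This changes the risk by at most $2n^{-3}$.

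Let $\Pi_t$ be the conditional law of $X_t$ given $X_1,\dots,X_{t-1}$, defined arbitrarily on histories of probability zero. Set
\[
d_k=\frac1n\sum_{t=1}^n\ \inf_{\theta'\in\Theta_k}h(K_2\Pi_t,P_{\theta'}),\qquad1\le k\le J.
\]
The triangle inequality gives (\ref{triangle}). We have to bound $\E(d_j^2)$, where $j$ is the random index drawn from the prior.

\medskip\noindent{\em Side information.} Draw $S$ once, independently of the observations given $(V_0,\theta)$. We define variables $V_1,\dots,V_n$, which are used only in the analysis. Let
\[
{\mathcal H}_t=(V_0,V_1,X_1,\dots,V_{t-1},X_{t-1}),
\]
let $V_t$ be given by Proposition \ref{flatten} applied to the law of $\mu$ given ${\mathcal H}_t$, and put ${\mathcal G}_t=({\mathcal H}_t,V_t)$. By the chain rule,
\begin{gather}
\sum_{t=1}^nH(V_t|{\mathcal H}_t)\le C\Lambda^8\sum_{t=1}^nI(V_t;Y|{\mathcal H}_t)\le C\Lambda^8H(Y)\le C\Lambda^9,\label{chain1}\\
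\sum_{t=1}^nI(X_t;S|{\mathcal G}_t)\le H(S)\le C\Lambda^5.\label{chain2}
\end{gather}
Let $\bar Q_t$ be the law of $X_t$ given ${\mathcal G}_t$. The entropy of $(X_1,\dots,X_n)$ is at most that of $({\mathcal G}_n,X_n)$. Expanding both by the chain rule, we obtain
\begin{equation}\label{chain3}
\begin{split}
\sum_{t=1}^n\E\,\KL(\bar Q_t,\Pi_t)&=\sum_{t=1}^n\big\{H(X_t|X_1,\dots,X_{t-1})-H(X_t|{\mathcal G}_t)\big\}\\
&\le H(V_0)+\sum_{t=1}^nH(V_t|{\mathcal H}_t).
\end{split}
\end{equation}

\noindent{\em Conclusion.} Let $\bar\theta_t=\E(\theta|{\mathcal G}_t)$ and $\bar\mu_t=\E(\mu|{\mathcal G}_t)$. Since ${\mathcal G}_t$ determines $j$ and ${\mathcal C}$, convexity gives $\bar\theta_t\in\Theta_j\cap{\mathcal C}$, and $\mu_{\bar\theta_t}=\bar\mu_t$. Markov kernels contract $h$, so Proposition \ref{reduce} gives
\[
h(K_2\Pi_t,P_{\bar\theta_t})\le h(\Pi_t,\bar Q_t)+h(\bar Q_t,Q_{\bar\mu_t})+n^{-2}.
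\]
Given ${\mathcal G}_t$, the noise $R$ is fixed and the law of $\mu$ is flat. Given in addition $\mu$, the variables $X_t$ and $S$ are independent, with the laws required in Proposition \ref{key}. That proposition, Lemma \ref{ineq} and (\ref{chain1})--(\ref{chain3}) yield
\begin{align*}
n\,\E(d_j^2)&\le3\sum_{t=1}^n\big\{\E\,\KL(\bar Q_t,\Pi_t)+I(X_t;S|{\mathcal G}_t)+e^{-\Lambda/3}+n^{-4}\big\}\\
&\le C(\ln J+\Lambda^{d+9}).
\end{align*}
This is the required bound. $\Box$

\subsection{Proof of Proposition \ref{flatten}.}
If the law of $\mu$ is not flat, take an event $E$ that violates the definition, and let $p=\PP(E)$, so that $p<1$. Then
\[
H(\1_E)\le p\,(1+\ln(1/p))\le(1+3\Lambda^6)\,p,\qquad I(\1_E;Y)\ge p\,\KL(\E(\mu|E),\bar\mu)\ge p/m .
\]
Hence $H(\1_E)\le C\Lambda^8I(\1_E;Y)$. Repeat the operation for the conditional laws on $E$ and on $E^c$, and continue as long as some piece is not flat. The procedure stops, because $\mu$ takes finitely many values. Let $V$ be the final piece. By the chain rule, $H(V)$ and $I(V;Y)$ are the sums of the conditional entropies and informations of the splits, each weighted by the probability of the piece being split. $\Box$

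\subsection{Proof of Proposition \ref{key}.}
We use the notation
\begin{gather*}
\bar Q=\E Q_\mu,\qquad Q_0=Q_{\bar\mu},\qquad\Gamma=\chi(\bar Q,Q_0),\\
I=I(X;S),\qquad\iota=I+e^{-\Lambda/3},\qquad\zeta=e^{-\Lambda^6}.
\end{gather*}
Let $\phi=(\bar Q-Q_0)/(\bar Q+Q_0)$, with $0/0=0$. Then $|\phi|\le1$ and
\[
\Gamma=\langle\phi,\bar Q-Q_0\rangle=(\bar Q+Q_0)\phi^2 .
\]
Besides $X$, consider $X'$ with law $\bar Q$ and $X^0$ with law $Q_0$, both independent of $(\mu,S)$. Let $\hat\mu_i$ be the empirical measure of the $i$th block of $S$. For $0\le k\le\Lambda^2$, set
\[
F_k(x,S)=\big\langle\phi(x+\cdot),\,(\hat\mu_1-\bar\mu)*\cdots*(\hat\mu_k-\bar\mu)\big\rangle ,
\]
so that $F_0(x,S)=\phi(x)$ and $|F_k|\le2^k$. Finally, given $\mu$, let $U_1,U_2,\dots$ be independent with law $(\mu+\bar\mu)/2$, and independent of all other variables.

\medskip\noindent{\em Step 1: one block.} We show that, for all functions $w=w(\mu)\in[0,1]$ and $f:G\to[-1,1]$,
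\begin{equation}\label{oneblock}
\E\big[w\,\langle f,\hat\mu_i-\bar\mu\rangle^2\big]\le\frac3m\,\E\big[w\,(\mu+\bar\mu)f^2\big]+21\zeta^2 .
\end{equation}
Since $w=\int_0^1\1_{w>v}\,dv$, we may take $w=\1_E$. Let $\xi=\langle f,\mu-\bar\mu\rangle\in[-2,2]$. Split $E$ into at most $5/\zeta$ events, on each of which $\xi$ stays in an interval of length $\zeta$. The events of probability less than $\zeta^3$ contribute at most $20\zeta^2$ to $\E(\1_E\xi^2)$. On any other event $E'$, flatness and Lemma \ref{ineq} give
\[
\E(\xi^2|E')\le\langle f,\E(\mu|E')-\bar\mu\rangle^2+\zeta^2\le\frac2m\,\E\big((\mu+\bar\mu)f^2\,|\,E'\big)+\zeta^2 .
\]
Now (\ref{oneblock}) follows from $\E(\langle f,\hat\mu_i-\bar\mu\rangle^2|\mu)\le\xi^2+\mu f^2/m$.

\medskip\noindent{\em Step 2: several blocks.} Let $W$ be a variable in $G$ such that $W$, $S$ and $(U_1,\dots,U_k)$ are independent given $\mu$. We show that, for $1\le k\le\Lambda^2$,
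\begin{equation}\label{peel}
\E F_k(W,S)^2\le(6/m)^k\,\E\phi^2(W+U_1+\dots+U_k)+\zeta .
\end{equation}
The variable $W$ and the first $k-1$ blocks take together at most $|G|^{mk}$ values $v$. For each $v$, apply (\ref{oneblock}) to the $k$th block, with $w=\PP(v|\mu)$ and $f(y)=2^{-k}F_{k-1}(W+y,S)$, a function determined by $v$. Summing over $v$, we get
\[
\E F_k(W,S)^2\le\frac6m\,\E F_{k-1}(W+U_k,S)^2+21\cdot4^k|G|^{mk}\zeta^2 .
\]
We iterate, with $W+U_k$ in place of $W$. The sum of the last terms is at most $\zeta$ for large $\Lambda$, because $\ln(21k4^k|G|^{mk})\le C\Lambda^5$.

\medskip\noindent{\em Step 3: adding jumps.} We show that, for $1\le k\le\Lambda^2$,
\begin{equation}\label{variance}
\E\phi^2(X+U_1+\dots+U_k)+\E\phi^2(X^0+U_1+\dots+U_k)\le5^{k+1}(\Gamma+\iota).
\end{equation}
Let $f:G\to[0,1]$, and let $N$ be Poisson with mean $\Lambda$. By (\ref{Qmu}),
\[
(Q_\mu*\mu)f=\sum_{i\ge1}\frac i\Lambda\,\PP(N=i)\,(R*\mu^{*i})f\le2Q_\mu f+\PP(N\ge2\Lambda).
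\]
The last probability is at most $e^{-\Lambda/3}$. By iteration, $(Q_\mu*\mu^{*j})f\le2^j(Q_\mu f+e^{-\Lambda/3})$.

The divergence $\KL$ between the laws of $(X,S)$ and $(X',S)$ is $I$, so their distance $\chi$ is at most $2I$. Apply the last inequality of Lemma \ref{ineq} to $f$ evaluated at the first variable plus $j$ of the draws in $S$. For $1\le j\le\Lambda^2$, this gives
\begin{equation}\label{dom}
(\bar Q*\E\mu^{*j})f\le2\,\E(Q_\mu*\mu^{*j})f+4I\le4^j(\bar Qf+\iota).
\end{equation}
The case $j=1$ implies $(\bar Q*\bar\mu)f+\iota\le5(\bar Qf+\iota)$. These bounds hold for every $f$ with values in $[0,1]$, hence for averages of translates of $f$. Therefore, for $0\le j\le k$,
\[
(\bar Q*\E\mu^{*j}*\bar\mu^{*(k-j)})f\le4^j5^{k-j}(\bar Qf+\iota).
\]
The law of $X'+U_1+\dots+U_k$ is a mixture of these measures. Taking $f=\phi^2$, we obtain
\[
\E\phi^2(X'+U_1+\dots+U_k)\le5^k(\Gamma+\iota).
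\]
Next, $I(X;U_1,\dots,U_k)\le I$, because variables with the same conditional law as the $U_i$ can be generated from $S$. By Lemma \ref{ineq}, replacing $X'$ by $X$ at most doubles the last bound and adds $4I$. Replacing $X'$ by $X^0$ at most doubles it and adds $2\Gamma$. This proves (\ref{variance}).

\medskip\noindent{\em Step 4: the identity.} Write $z/(e^z-1)=\sum_kb_kz^k$. The numbers $k!\,b_k$ are the Bernoulli numbers, so $b_0=1$ and $|b_k|\le1$. Truncating the series, we have
\[
(e^z-1)\sum_{k=0}^\Lambda b_kz^k=z+\sum_{k\ge\Lambda+2}c_kz^k,\qquad|c_k|\le\sum_{j=0}^\Lambda\frac1{(k-j)!}\le\frac2{(k-\Lambda)!}.
\]
This is an identity between entire functions. Substitute for $z$ the signed measure $\eta=\Lambda(\mu-\bar\mu)$, convolve with $Q_0$ and take expectations. Since $Q_0*\exp(\eta)=Q_\mu$ and $\E\eta=0$, we obtain
\begin{equation}\label{identity}
\bar Q-Q_0=-\sum_{k=1}^\Lambda b_k\,\E\big[(Q_\mu-Q_0)*\eta^{*k}\big]+\sum_{k\ge\Lambda+2}c_k\,Q_0*\E\eta^{*k}.
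\end{equation}
We integrate $\phi$ against both sides. The left-hand side gives $\Gamma$.

Let $1\le k\le\Lambda$. The blocks are independent given $\mu$, so
\[
\big\langle\phi,\E[(Q_\mu-Q_0)*\eta^{*k}]\big\rangle=\Lambda^k\big\{\E F_k(X,S)-\E F_k(X^0,S)\big\}.
\]
Passing through $(X',S)$, we see that the laws of $(X,S)$ and $(X^0,S)$ are at Hellinger distance at most $\sqrt I+\sqrt\Gamma$. Their distance $\chi$ is thus at most $4(\Gamma+\iota)$. By Lemma \ref{ineq}, (\ref{peel}) and (\ref{variance}), the last display is bounded in modulus by
\[
2\Lambda^k(\Gamma+\iota)^{1/2}\big\{5(30/m)^k(\Gamma+\iota)+2\zeta\big\}^{1/2}\le5\cdot18^{-k}(\Gamma+\iota)+C\Lambda^{k+1}\sqrt\zeta .
\]
Here we used $30\Lambda^2/m\le18^{-2}$ and $\Gamma+\iota\le\Lambda+3$. So the first sum in (\ref{identity}) contributes at most $(\Gamma+\iota)/3+e^{-\Lambda}$.

For $\Lambda+2\le k\le\Lambda^2$, we have $|c_k|\le1$, and (\ref{peel}) gives
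\[
|\langle\phi,Q_0*\E\eta^{*k}\rangle|=\Lambda^k|\E F_k(X^0,S)|\le18^{-k}+\Lambda^k\sqrt\zeta .
\]
These terms contribute at most $e^{-\Lambda}$. For $k>\Lambda^2$, we use $\|\eta\|_1\le2\Lambda$. With $j=k-\Lambda$, these terms contribute at most
\[
2(2\Lambda)^\Lambda\sum_{j>\Lambda^2-\Lambda}(2e\Lambda/j)^j\le e^{-\Lambda}.
\]
Altogether, $\Gamma\le(\Gamma+\iota)/3+3e^{-\Lambda}$. For large $\Lambda$, this implies $\Gamma\le\iota$. $\Box$

\subsection{Proof of Proposition \ref{reduce}.}
{\em The kernels.} Let $\rho=n^{-c_1}$, $M=n^{c_2}$ and $q=n^{c_3}$, where the integers $c_1,c_2,c_3$ are large and are chosen in this order. Let ${\mathbb T}=\R^d/(M\Z)^d$, and let $G$ be the subgroup $(q^{-1}\Z)^d/(M\Z)^d$. Rounding each coordinate down maps ${\mathbb T}$ to $G$ and commutes with translations by $G$.

The kernel $K_1$ adds a Gaussian vector with law $\gamma_\rho={\mathcal N}(0,\rho^2{\rm Id})$, reduces modulo $M$, and rounds. The kernel $K_2$ spreads a point of $G$ uniformly over its rounding cube, lifts the result to $[-M/2,M/2)^d$, and replaces it by $0$ if its norm is at most $\sqrt\rho$.

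Let $\theta\in\K(A)$, and consider $K_2K_1P_\theta$. Before the last operation, the law differs from $P_\theta*\gamma_\rho$ by at most $CM^{-1/(2A)}+C/(q\rho)$ in total variation. This follows from (\ref{tail}) and from $\|\gamma_\rho*\delta_y-\gamma_\rho\|_1\le|y|/\rho$. The last operation sends $\gamma_\rho$ to $\delta_0$ up to an error $C\rho$. By (H3), $\|p_\theta*\gamma_v-p_\theta\|_1\le Cv^{1/A}$ for all $v>0$. Used with $v=\rho^{1/4}$, this shows that $p_\theta$ gives mass at most $C\rho^{1/(4A)}$ to the ball of radius $\sqrt\rho$. Used with $v=\rho$, it then shows that the last operation sends $p_\theta*\gamma_\rho$ to $p_\theta$ up to an error $C\rho^{1/(4A)}$. Therefore
\[
\|K_2K_1P_\theta-P_\theta\|_1\le n^{-5},
\]
and it remains to construct cells on which $\|K_1P_\theta-Q_{\mu_\theta}\|_1\le n^{-5}$.

\medskip\noindent{\em Large and small jumps.} Let
\[
{\mathcal U}=\{u\in(2\pi/M)\Z^d:\ |u|\le\rho^{-2}\},\qquad\varepsilon=n^{-6}/|{\mathcal U}|.
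\]
We require of $c_3$ that $n\sqrt d\,\rho^{-2}/q\le\varepsilon$. Then we take $\Lambda=\lceil C\ln^An\rceil$, with $C$ so large that $\Lambda$ exceeds $\ln^2n$, $\ln|G|$ and $A\ln^A((3+\rho^{-2})/\varepsilon)$. For large $n$, $\Lambda\le n$.

For $r\in[\rho^2,1]$ a power of $1/2$, let ${\mathcal C}_r$ be the set of triples satisfying (H1) and
\[
\nu(|x|>r)\le\Lambda,\qquad|\psi_\theta(u)|\le\varepsilon\ \mbox{ for all }u\in{\mathcal U}\mbox{ with }|u|\ge2/r .
\]
These sets are convex, and they cover $\K(A)$. Indeed, given $\theta\in\K(A)$, take the smallest such $r$ with $\nu(|x|>r)\le\Lambda$. If $u\in{\mathcal U}$ and $|u|\ge2/r$, then $r/2\ge\rho^2$. By minimality, $\nu(|x|>1/|u|)\ge\nu(|x|>r/2)>\Lambda$, and (H2) gives $|\psi_\theta(u)|\le\varepsilon$.

For $\theta\in{\mathcal C}_r$, write $\Psi_\theta=\Psi^{(1)}_\theta+\Psi^{(2)}_\theta$, where $\Psi^{(2)}_\theta(u)=\int_{|x|>r}(e^{iu\cdot x}-1)\nu(dx)$. Reduce the restriction of $\nu$ to $\{|x|>r\}$ modulo $M$, round it, and add mass at $0$ until the total mass is $\Lambda$. Call the result $\Lambda\mu_\theta$. The map $\theta\mapsto\mu_\theta$ is affine. By the choice of $q$, the function $\Phi_\theta(u)=\Lambda\int(e^{iu\cdot y}-1)\mu_\theta(dy)$ satisfies
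\begin{equation}\label{round}
|\Phi_\theta(u)-\Psi^{(2)}_\theta(u)|\le\varepsilon,\qquad u\in{\mathcal U}.
\end{equation}

\noindent{\em The cells.} We subdivide ${\mathcal C}_r$ in two ways. First, the exponent of the small jumps has an expansion over multi-indices,
\[
\Psi^{(1)}_\theta(u)=\sum_{k\ne0}a_k(\theta)\,\frac{(iru)^k}{k!}.
\]
The coefficients $a_k(\theta)$ are the rescaled cumulants of the corresponding law. They are real and linear in $\theta$, and $|a_k(\theta)|\le2A/r^2\le2A\rho^{-4}$ by (H1). We require each $a_k(\theta)$ with $|k|\le\Lambda$ to lie in a given interval of length $\varepsilon$. This produces at most $\exp(C\Lambda^{d+1})$ convex pieces. For $|u|\le2/r$, the terms with $|k|>\Lambda$ sum to at most $2A\rho^{-4}\sum_{j>\Lambda}(2d)^j/j!\le\varepsilon$. So, for $\theta$ and $\theta_0$ in the same piece,
\begin{equation}\label{smalljumps}
|\Psi^{(1)}_\theta(u)-\Psi^{(1)}_{\theta_0}(u)|\le C\varepsilon,\qquad|u|\le2/r .
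\end{equation}

Second, we use Maurey's sampling argument (Pisier (1981)). Let $N=\lceil2\Lambda^2\ln(4|{\mathcal U}|)\rceil$, and draw $y_1,\dots,y_N$ independently from $\mu_\theta$. By the Hoeffding inequality, with positive probability,
\[
\Big|{\rm Re}\,\Phi_\theta(u)-\frac\Lambda N\sum_{i=1}^N(\cos(u\cdot y_i)-1)\Big|\le1\qquad\mbox{for all }u\in{\mathcal U}.
\]
For fixed $(y_i)\in G^N$, this is a convex condition on $\theta$. We thus cover ${\mathcal C}_r$ by at most $|G|^N\le\exp(C\Lambda^4)$ convex pieces, on each of which
\begin{equation}\label{maurey}
|{\rm Re}\,\Phi_\theta(u)-{\rm Re}\,\Phi_{\theta_0}(u)|\le2,\qquad u\in{\mathcal U}.
\end{equation}
The cells are the nonempty intersections of a piece of each kind, for each $r$.

\medskip\noindent{\em The approximation.} In each cell, fix a triple $\theta_0$. Let $R$ be the image under $K_1$ of the infinitely divisible law with exponent $\Psi^{(1)}_{\theta_0}$. For $\theta$ in the cell, $K_1P_\theta$ and $Q_{\mu_\theta}$ are obtained by rounding the two laws on ${\mathbb T}$ with Fourier coefficients
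\[
e^{-\rho^2|u|^2/2}\,\psi_\theta(u)\qquad\mbox{and}\qquad e^{-\rho^2|u|^2/2}\exp\big(\Psi^{(1)}_{\theta_0}(u)+\Phi_\theta(u)\big).
\]
The total variation norm of their difference is at most the sum, over $u\in(2\pi/M)\Z^d$, of the moduli of the differences of these coefficients. There are three ranges.
\begin{itemize}
\item If $u\in{\mathcal U}$ and $|u|<2/r$, the difference is at most $C\varepsilon$. This follows from (\ref{round}) and (\ref{smalljumps}), since both exponents have nonpositive real part.
\item If $u\in{\mathcal U}$ and $|u|\ge2/r$, the first coefficient has modulus at most $\varepsilon$. By (\ref{round}) and (\ref{maurey}), the second has modulus at most $e^3|\psi_{\theta_0}(u)|\le e^3\varepsilon$.
\item The frequencies outside ${\mathcal U}$ contribute at most $n^{-6}$ in all, because of the Gaussian factor.
\end{itemize}
The sum is at most $Cn^{-6}\le n^{-5}$. $\Box$

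\subsection{Proof of Theorem \ref{onesided}.}
Here the constants may also depend on $\alpha$ and $s$. Let $\epsilon$ be small and $\ell=\ln(1/\epsilon)$. By Theorem \ref{linear}, it suffices to prove that $\omega(\epsilon)\asymp\ell^{-s/\alpha}$ on $\Theta^\pm$ and that $\omega(\epsilon)\asymp\ell^{-s(1+\alpha)/(2\alpha)}$ on $\Theta^+$. Fix an even Schwartz function $K$ such that $K^*$ is nonnegative, supported in $[-1,1]$ and equal to $1$ near $0$.

\medskip\noindent{\em An inversion formula.} Let $m$ be large. Take $y=0$ for the class $\Theta^\pm$, and $y=\ln m$ for the class $\Theta^+$, on which $\Psi_\theta$ extends holomorphically to the upper half-plane. Set
\[
f(x)=mK(m(x-1))\,e^{-y(x-1)}=\frac1{2\pi}\int K^*(u/m)\,e^{i(u+iy)(x-1)}du .
\]
By the Fubini theorem,
\begin{multline*}
\frac1{2\pi}\int K^*(u/m)\,e^{-i(u+iy)}\,\Psi_\theta(u+iy)\,du\\
=bf'(0)+\tfrac12\Sigma f''(0)+\int\big(f(x)-f(0)-xf'(0)\1_{|x|\le1}\big)\nu(dx).
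\end{multline*}
The functions $f,f',f''$ are $O(m^{-s})$ on $\{|x-1|\ge1/2\}$, where we restrict to $x\ge0$ if $y>0$. Indeed, $K$ decays faster than any power and $e^y\le m$. By (H1), the right-hand side is therefore
\[
\int_{|z|\le1/2}mK(mz)\,e^{-yz}\,\nu(1+z)\,dz+O(m^{-s}).
\]
In this integral, the range $|z|>m^{-1/2}$ contributes $O(m^{-s})$. On the remaining range, $|yz|\le1$. There we replace $\nu(1+z)$ by its Taylor polynomial, and $e^{-yz}$ by its Taylor polynomial of a fixed degree larger than $s$, at a cost $O(m^{-s})$. We then extend the integral to $\R$, at the same cost. All moments of positive order of $K$ vanish, so the result is $\nu(1)$. Thus, with $D=\Psi_\theta-\Psi_{\theta'}$,
\begin{equation}\label{inversion}
|T(\theta)-T(\theta')|\le Cm^{-s}+Cm\,e^y\sup_{|u|\le m}|D(u+iy)| .
\end{equation}

\noindent{\em Upper bounds.} Let $h(\theta,\theta')\le\epsilon$, so that $|\psi_\theta-\psi_{\theta'}|\le2\epsilon$. Let $U=c\ell^{1/\alpha}$, with $c$ so small that $|\psi_\theta|\ge\sqrt\epsilon$ on $[-U,U]$. On this interval, $|e^{-D}-1|\le2\sqrt\epsilon$. As $D$ is continuous and $D(0)=0$, we get $|D|\le4\sqrt\epsilon$ on $[-U,U]$. For $\Theta^\pm$, we conclude by taking $m=U$ in (\ref{inversion}).

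For $\Theta^+$, (H1) shows that $D(z)/(z+i)^2$ is bounded in the closed upper half-plane. Take $m=c'\sqrt{U\ell}$. Since $\alpha>1$, we have $m\ge U$ for small $\epsilon$. For $|u|\le m$, the harmonic measure of $[-U,U]$ seen from $u+iy$ is at least $2Uy/(5\pi m^2)$. Lemma \ref{twoconst} gives
\[
|D(u+iy)|\le Cm^2\,\epsilon^{Uy/(5\pi m^2)}=Cm^{2-1/(5\pi c'^2)}.
\]
For small $c'$, (\ref{inversion}) yields $\omega(\epsilon)\le Cm^{-s}$, and $m\asymp\ell^{(1+\alpha)/(2\alpha)}$.

\medskip\noindent{\em Lower bounds.} Let $v(x)=(1+x^2)^{-1}$ for $\Theta^\pm$, and $v(x)=x^{1/2}e^{1-x}\1_{x>0}$ for $\Theta^+$. Let $\theta_0$ have $b=0$. If $\alpha=2$, take $\Sigma=1$ and L\'evy density $v$. If $\alpha<2$, take $\Sigma=0$ and L\'evy density $v(x)+x^{-1-\alpha}\1_{x>0}$.

Let $w$ be a function with $|w|\le v$, whose H\"older norm of order $s$ on $[1/2,3/2]$ is bounded by a constant depending only on $s$. Define $\theta_1$ by adding $w$ to the L\'evy density and $\int_{-1}^1xw(x)dx$ to the drift. For large $A$, both triples belong to the class, and $\Psi_{\theta_1}-\Psi_{\theta_0}=w^*-w^*(0)$. Let $a=\lceil C_1\ell^{1/\alpha}\rceil$, and suppose that
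\begin{equation}\label{gap}
\sup_{|u|\le a}|w^*(u)|\le\epsilon^{C_2}.
\end{equation}
For every $t>0$, Fourier inversion gives
\[
h^2(\theta_0,\theta_1)\le\|P_{\theta_0}-P_{\theta_1}\|_1\le\frac{2t}\pi\int|\psi_{\theta_0}-\psi_{\theta_1}|+2P_{\theta_0}(|x|>t).
\]
The integral is at most $4a\epsilon^{C_2}+2\int_{|u|>a}e^{A-|u|^\alpha/A}du$. Take $t=\epsilon^{-5A}$ and use (\ref{tail}). If $C_1$ and $C_2$ are large, then $h(\theta_0,\theta_1)\le\epsilon$, and so $\omega(\epsilon)\ge|w(1)|$.

For $\Theta^\pm$, take $m=a+1$ and $w(x)=cm^{-s}K(x-1)\cos(m(x-1))$, with $c$ small. Then $w^*$ vanishes on $[-a,a]$, and $w(1)\asymp\ell^{-s/\alpha}$.

For $\Theta^+$, let $m$ be the smallest multiple of $\pi$ above $C_3\sqrt{a\ell}$, and set
\[
w(x)=m^{-s}\,x^{-1/2}\,(xe^{1-x})^a\cos(2m\sqrt x)\,\1_{x>0}.
\]
Since $xe^{1-x}\le1$, we have $|w|\le v$. Since $a\le m$, the derivative of order $j$ of $w$ is at most $C_jm^{j-s}$ on $[1/2,3/2]$, so the H\"older condition holds. For ${\rm Re}\,p>0$,
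\[
\int_0^\infty e^{-px}x^{-1/2}\cos(2m\sqrt x)\,dx=\sqrt{\pi/p}\;e^{-m^2/p}.
\]
Hence $w^*(u)$ is $m^{-s}(-e)^a$ times the derivative of order $a$ of this function at $p=a-iu$. For $|u|\le a$, we apply the Cauchy estimate on the disc of centre $a-iu$ and radius $a/2$. On this disc, ${\rm Re}(1/p)\ge2/(25a)$ and $|\pi/p|^{1/2}\le3$. As $a!\le a^a$, we obtain
\[
|w^*(u)|\le3(2e)^a\exp\big(-2m^2/(25a)\big).
\]
Since $a=o(\ell)$, (\ref{gap}) holds for large $C_3$. Finally, $w(1)=m^{-s}\asymp\ell^{-s(1+\alpha)/(2\alpha)}$. $\Box$

\section{Appendix}
\begin{lem}\label{ineq}
For probability measures $P$ and $Q$, we have $\frac14\|P-Q\|_1^2\le h^2\le\|P-Q\|_1$, $\ h^2\le\chi\le2h^2$ and $h^2\le\KL$. Moreover, $h(P^{\otimes n},Q^{\otimes n})\le\sqrt n\,h(P,Q)$. For bounded $f$,
\[
(Pf-Qf)^2\le\chi(P,Q)\,(P+Q)f^2,
\]
and for $0\le f\le1$,
\[
Qf\le2Pf+2\chi(P,Q).
\]
\end{lem}
The first inequalities are classical (Le Cam (1986)). The first display is the Schwarz inequality. For $0\le f\le1$, it gives $Qf-Pf\le\frac13(P+Q)f+\frac34\chi(P,Q)$, which implies the second.

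\begin{lem}[Fan (1953)]\label{minimax}
Let ${\mathcal D}$ be a compact convex subset of a Euclidean space, and let $(f_i)$ be any family of continuous convex functions on ${\mathcal D}$. Then
\[
\min_{\mathcal D}\sup_if_i=\sup_\pi\min_{\mathcal D}\sum_i\pi_if_i,
\]
where $\pi$ ranges over the finitely supported probabilities.
\end{lem}

\begin{lem}[Two-constant theorem; see Ransford (1995)]\label{twoconst}
Let $F$ be holomorphic in the upper half-plane, continuous on its closure and bounded by $B$. If $|F|\le B\delta$ on $[-U,U]$ with $0<\delta\le1$, then for $y>0$,
\[
|F(u+iy)|\le B\delta^{\varpi},\qquad\varpi=\frac1\pi\int_{-U}^U\frac{y\,dv}{(u-v)^2+y^2}.
\]
\end{lem}

{\small
\begin{thebibliography}{99}
\bibitem{Bi} Birg\'e, L. (1983). Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. {\em Z. Wahrsch. Verw. Gebiete} {\bf 65}, 181--237.
\bibitem{CL} Cai, T.T. and Low, M.G. (2005). On adaptive estimation of linear functionals. {\em Ann. Statist.} {\bf 33}, 2311--2343.
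\bibitem{Co} Coca, A.J. (2018). Adaptive nonparametric estimation for compound Poisson processes robust to the discrete-observation scheme. arXiv:1803.09849.
\bibitem{CGC} Comte, F. and Genon-Catalot, V. (2010). Nonparametric adaptive estimation for pure jump L\'evy processes. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 46}, 595--617.
\bibitem{Do} Donoho, D.L. (1994). Statistical estimation and optimal recovery. {\em Ann. Statist.} {\bf 22}, 238--270.
\bibitem{DL} Donoho, D.L. and Liu, R.C. (1991). Geometrizing rates of convergence, II. {\em Ann. Statist.} {\bf 19}, 633--667.
\bibitem{DK} Duval, C. and Kappus, J. (2018). An adaptive procedure for Fourier estimators: illustration to deconvolution and decompounding. arXiv:1802.05104.
\bibitem{El} Eldan, R. (2018). Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. {\em Geom. Funct. Anal.} {\bf 28}, 1548--1596.
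\bibitem{Fa} Fan, K. (1953). Minimax theorems. {\em Proc. Nat. Acad. Sci. USA} {\bf 39}, 42--47.
\bibitem{Gu} Gugushvili, S. (2012). Nonparametric inference for discretely sampled L\'evy processes. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 48}, 282--307.
\bibitem{JN} Juditsky, A. and Nemirovski, A. (2009). Nonparametric estimation by convex programming. {\em Ann. Statist.} {\bf 37}, 2278--2300.
\bibitem{Ka} Kappus, J. (2014). Adaptive nonparametric estimation for L\'evy processes observed at low frequency. {\em Stochastic Process. Appl.} {\bf 124}, 730--758.
\bibitem{KR} Kappus, J. and Reiss, M. (2010). Estimation of the characteristics of a L\'evy process observed at arbitrary frequency. {\em Statist. Neerlandica} {\bf 64}, 314--328.
\bibitem{LC} Le Cam, L. (1986). {\em Asymptotic Methods in Statistical Decision Theory.} Springer, New York.
\bibitem{Me} Meister, A. (2007). Deconvolving compactly supported densities. {\em Math. Methods Statist.} {\bf 16}, 63--76.
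\bibitem{Mo} Montanari, A. (2008). Estimating random variables from random sparse observations. {\em European Trans. Telecomm.} {\bf 19}, 385--403.
\bibitem{NR} Neumann, M.H. and Reiss, M. (2009). Nonparametric estimation for L\'evy processes from low-frequency observations. {\em Bernoulli} {\bf 15}, 223--248.
\bibitem{NiR} Nickl, R. and Reiss, M. (2012). A Donsker theorem for L\'evy measures. {\em J. Funct. Anal.} {\bf 263}, 3306--3332.
\bibitem{Pi} Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B. Maurey. {\em S\'eminaire d'Analyse Fonctionnelle 1980--1981}, \'Ecole Polytechnique.
\bibitem{PW} Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.
\bibitem{RT} Raghavendra, P. and Tan, N. (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. {\em Proc. 23rd ACM-SIAM Symposium on Discrete Algorithms}, 373--387.
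\bibitem{Ra} Ransford, T. (1995). {\em Potential Theory in the Complex Plane.} Cambridge University Press.
\bibitem{Sa} Sato, K. (1999). {\em L\'evy Processes and Infinitely Divisible Distributions.} Cambridge University Press.
\bibitem{Tr} Trabs, M. (2015). Information bounds for inverse problems with application to deconvolution and L\'evy models. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 51}, 1620--1650.
\bibitem{YB} Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. {\em Ann. Statist.} {\bf 27}, 1564--1599.
\end{thebibliography}}
\end{document}
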